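\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\lip}{\mathrm{Lip}}

\title[Fronts and Lipschitz homotopy groups]{The front projection and the $(n+1)$-Lipschitz homotopy group of $\Heis^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Haj{\l}asz's theorem that $\pi_{n+1}^{\lip}(\Heis^n)\neq 0$ for all $n\geq 2$. One integration by parts and Rademacher's theorem take the place of pure unrectifiability, dimension theory and Gromov's dimension comparison theorem.
\end{abstract}

\maketitle

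\section{Introduction}

If only Lipschitz maps and Lipschitz homotopies are admitted in the definition of the homotopy groups of a metric space $X$, one obtains the groups $\pi_k^{\lip}(X)$ of DeJarnette, Haj{\l}asz, Lukyanenko and Tyson \cite{DHLT}. The Heisenberg group $\Heis^n$ with the Carnot-Carath\'eodory metric is contractible, and yet some of these groups do not vanish:
$$
\begin{array}{lll}
\pi_k^{\lip}(\Heis^n)=0 & \text{for $1\leq k<n$, and for $n=1$, $k\geq 2$} & \text{\cite{WY1,WY2}},\\[2pt]
\pi_k^{\lip}(\Heis^n)\neq 0 & \text{for $k=n$, and for $n$ even, $k=2n-1$} & \text{\cite{BF,HST}}.
\end{array}
$$
The purpose of this note is to give a simpler proof of a further result, due to Haj{\l}asz \cite{H}.

\begin{theorem}
\label{main}
The group $\pi_{n+1}^{\lip}(\Heis^n)$ is nontrivial for every $n\geq 2$.
\end{theorem}

The proof in \cite{H}, which is the only one we know of that covers all $n\geq 2$, combines three theorems. They are the pure unrectifiability of $\Heis^n$ in dimensions above $n$ \cite{AK,M}, the description of topological dimension by extensions of maps into spheres \cite[Theorem~VI.4]{HW}, and Gromov's comparison of topological and Hausdorff dimensions \cite[3.1.A]{G}. The last is needed in a sharpened form that has to be read off from its proof. That proof in turn rests on a homological criterion of Alexandrov, Nash's implicit function theorem and an $h$-principle for horizontal immersions, see \cite{P}.

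None of these results is used here. We need only the classical fact that $\pi_{n+1}(\Sph^n)\neq 0$, basic integration theory, and Rademacher's theorem that a Lipschitz map between Euclidean spaces is differentiable almost everywhere.

We use the same coordinates on $\Heis^n=\R^n\times\R^n\times\R$ as \cite{RW,WY2}. A $C^1$ curve $(x,y,z)$ is \emph{horizontal} if $z'=y\cdot x'$, and its length is the Euclidean length of $(x,y)$. The Carnot-Carath\'eodory distance $d$ between two points is the infimum of the lengths of horizontal curves joining them. The map $(x,y,z)\mapsto(x,z)\in\R^{n+1}$ is called the \emph{front projection}. We write $\B^k$ for the closed unit ball in $\R^k$ and $|E|$ for the Lebesgue measure of a set $E$.

As in \cite{DHLT,HST,H}, the nontrivial class will be an essential map into $\Sph^n$ followed by a horizontal sphere in $\Heis^n$. The argument in \cite{H} allows any smoothly embedded horizontal sphere. One sphere is enough for Theorem~\ref{main}, and we choose the standard Legendrian unknot of contact topology, cf.\ \cite{EES}.

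\begin{lemma}
\label{sphere}
Let $\Sph^n=\{(u,s)\in\R^n\times\R:\ |u|^2+s^2=1\}$. Then the map
$$
\Phi:\Sph^n\to\Heis^n,\qquad \Phi(u,s)=(u,\,-3su,\,s^3),
$$
is Lipschitz.
\end{lemma}

\begin{proof}
Along a smooth curve in $\Sph^n$ we have $u\cdot u'=-ss'$, so $(s^3)'=-3su\cdot u'$. Thus $\Phi$ takes arcs of great circles to horizontal curves. Being smooth, it increases their length by at most a constant factor.
\end{proof}

The reason for this choice is that the front $(u,s^3)$ of $\Phi$ becomes the identity map of $\Sph^n$ once we take the cube root of the last coordinate. Hence, if $f:\Sph^{n+1}\to\Sph^n$ is essential, the front of any continuous extension of $\Phi\circ f$ to $\B^{n+2}$ has to cover an open set. On the other hand, we will see in Lemma~\ref{null} that the front of a Lipschitz extension has measure zero.

Several ideas in this plan have appeared before. Smooth horizontal extensions were ruled out by means of Sard's theorem in \cite{DHLT}. Rigot and Wenger \cite{RW} used the signed volume of the front, together with Stokes' theorem, to treat maps of $\Sph^n$ into jet spaces. Gromov's proof tests a set against families of horizontal submanifolds, and the fibers of the front projection form such a family. Lemma~\ref{null} itself could also be deduced from pure unrectifiability. What we add is a direct proof of that lemma, and the observation that for the sphere $\Phi$ this one family suffices.

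Two theorems of Wenger and Young show the limits of the argument. By \cite[Theorem~1]{WY2}, if $f:\Sph^k\to\Sph^n$ is Lipschitz and $n+2\leq k<2n-1$, then $\Phi\circ f$ has a Lipschitz extension to $\B^{k+1}$. So Lemma~\ref{null} fails in general for balls of higher dimension. By \cite[Theorem~2]{WY2}, if $n\geq 3$, then every Lipschitz map $\Sph^{n+1}\to\Sph^n$ has a Lipschitz extension $\B^{n+2}\to\R^{n+1}$ whose derivative has rank at most $n$ almost everywhere. So a bound on the rank of the derivative of the front would not be enough to prove the lemma.

\section{Proof of Theorem~\ref{main}}

The group $\pi_{n+1}(\Sph^n)$ equals $\Z$ for $n=2$ and $\Z_2$ for $n\geq 3$, see \cite[Example~4.45 and Corollary~4J.4]{Hat}. We can therefore fix a smooth map $f:\Sph^{n+1}\to\Sph^n$ that has no continuous extension $\B^{n+2}\to\Sph^n$. By Lemma~\ref{sphere}, $\Phi\circ f$ represents an element of $\pi_{n+1}^{\lip}(\Heis^n)$.

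Assume that this element is zero, and let $h:\Sph^{n+1}\times[0,1]\to\Heis^n$ be a Lipschitz homotopy from $\Phi\circ f$ to a constant map. Then
$$
G(\rho\theta)=h\big(\theta,\min\{2-2\rho,1\}\big),
\qquad \theta\in\Sph^{n+1},\ 0\leq\rho\leq 1,
$$
is a Lipschitz extension of $\Phi\circ f$ to $\B^{n+2}$. A contradiction will come from the following lemma of Sard type.

\begin{lemma}
\label{null}
If $G=(x,y,z):\B^{n+2}\to\Heis^n$ is Lipschitz, then its front $F=(x,z):\B^{n+2}\to\R^{n+1}$ is continuous and $|F(\B^{n+2})|=0$.
\end{lemma}

\begin{proof}
After composing with the nearest point projection onto $\B^{n+2}$, we may assume that $G$ is defined and $L$-Lipschitz on the cube $I=[-1,1]^{n+2}$. By the definition of $d$, the maps $x$ and $y$ are $L$-Lipschitz. Along a horizontal curve of length $\ell$ from $(x_0,y_0,z_0)$ to $(x_1,y_1,z_1)$ we have
$$
|z_1-z_0-y_0\cdot(x_1-x_0)|=\Big|\int (y-y_0)\cdot dx\Big|\leq\ell^2,
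$$
and hence
$$
|z(q)-z(p)-y(p)\cdot(x(q)-x(p))|\leq L^2|q-p|^2
\qquad\text{for } p,q\in I.
$$
It follows that $z$ is Lipschitz too, and that $z'=y\cdot x'$ almost everywhere along each segment in $I$.

For a closed cube $Q\subset I$ of diameter $r$, consider the usual measure of flatness
$$
\beta(Q)=\frac1r\,\inf_A\,\max_Q|x-A|,
$$
where $A$ runs over all affine maps $\R^{n+2}\to\R^n$. We claim that
\begin{equation}
\label{cube}
|F(Q)|\leq C\beta(Q)\,|Q|,\qquad\text{where } C=C(n,L).
\end{equation}
Let $a,b\in Q$ satisfy $x(a)=x(b)=\xi$. If $A$ is affine and $|x-A|\leq\delta$ on $Q$, then $|A-\xi|\leq\delta$ at $a$ and at $b$. By convexity the same holds on the whole segment $[a,b]$, so $|x-\xi|\leq 2\delta$ there. Taking the infimum over $A$ gives $|x-\xi|\leq 2\beta(Q)r$ on $[a,b]$.

Parametrize $[a,b]$ affinely by $t\in[0,1]$, so that $|y'|\leq Lr$. Since $x-\xi$ vanishes at both endpoints, integration by parts yields
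$$
|z(b)-z(a)|
=\Big|\int_0^1 y\cdot(x-\xi)'\,dt\Big|
=\Big|\int_0^1 y'\cdot(x-\xi)\,dt\Big|
\leq 2L\beta(Q)r^2.
$$
Thus each vertical line $\{\xi\}\times\R$ meets the compact set $F(Q)$ in a set of diameter at most $2L\beta(Q)r^2$. The intersection is empty unless $\xi\in x(Q)$, and $x(Q)$ lies in an $n$-dimensional cube of side $Lr$. By Fubini's theorem, $|F(Q)|\leq 2L^{n+1}\beta(Q)r^{n+2}$, which is \eqref{cube}.

Now divide $I$ into $k^{n+2}$ equal cubes $Q$, and let $\beta_k$ be the step function equal to $\beta(Q)$ in the interior of each of them. Adding up the estimates \eqref{cube}, we get
$$
|F(I)|\leq C\int_I\beta_k.
$$
Constant maps $A$ show that $0\leq\beta_k\leq L$. If $x$ is differentiable at $p$, then the choice $A(q)=x(p)+Dx(p)(q-p)$ shows that $\beta(Q)\to 0$ when $p\in Q$ and the diameter of $Q$ tends to zero. So $\beta_k\to 0$ almost everywhere by Rademacher's theorem, and dominated convergence gives $|F(I)|=0$.
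\end{proof}

Return to the extension $G=(x,y,z)$ of $\Phi\circ f$, and use the real cube root to define
$$
\tilde F=\big(x,\sqrt[3]{z}\,\big):\B^{n+2}\to\R^{n+1}.
$$
The formula for $\Phi$ shows that $\tilde F=f$ on $\Sph^{n+1}$. Since $\tilde F$ is the front of $G$ followed by a homeomorphism of $\R^{n+1}$, Lemma~\ref{null} implies that $\tilde F$ is continuous and that its image has empty interior. In particular, $\tilde F$ omits a point $w$ with $|w|<1$. Let $R:\R^{n+1}\setminus\{w\}\to\Sph^n$ be the retraction along the rays issuing from $w$. Then $R\circ\tilde F:\B^{n+2}\to\Sph^n$ is a continuous extension of $f$, contrary to the choice of $f$. Therefore $\Phi\circ f$ represents a nonzero element of $\pi_{n+1}^{\lip}(\Heis^n)$.
\hfill$\Box$

\end{document}
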